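\documentclass[]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\inv}{^{-1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\nc}{\mathrm{nc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
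\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}
\title{The image and kernel of the Lefschetz homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite group $G$ and every field $k$ of characteristic $p>0$, we determine the kernel, image and cokernel of the Lefschetz homomorphism $\Lambda:\calE_k(G)\to O(T(kG))$, which sends an endotrivial complex to its Euler characteristic in the trivial source ring. The image is a direct factor, and the cokernel is a product of explicit character groups indexed by the classes of noncyclic $p$-subgroups of $G$. In particular, $\Lambda$ is always surjective over $\F_2$. This answers the questions of Mazza and Miller on the surjectivity and the kernel of $\Lambda$. As an application, for every prime $p$ we exhibit a block with elementary abelian defect group and a $p$-permutation autoequivalence of it that is not induced by any splendid Rickard equivalence.
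\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, a field $k$ of characteristic $p$, and a finite group $G$ with Sylow $p$-subgroup $S$. The direct summands of permutation modules, or \textit{$p$-permutation modules}, are used throughout block theory to compare a group with its $p$-local subgroups. The comparison takes place on two levels: \textit{splendid Rickard equivalences} \cite{Ri96} are chain complexes, while \textit{$p$-permutation equivalences} \cite{BX08, BP20} are virtual modules. The Euler characteristic leads from the first level to the second, and one would like to know what it forgets and what it misses.

This question has a version for invertible objects. The invertible objects in the bounded homotopy category of $p$-permutation $kG$-modules are the \textit{endotrivial complexes}. They form a group $\calE_k(G)$, which Miller \cite{M24, M25} determined in terms of Borel-Smith functions. G\'omez and Miller have since treated commutative Noetherian coefficient rings, see \cite[Section 3]{GM26}. The Euler characteristic of an endotrivial complex lies in the \textit{orthogonal unit group} $O(T(kG))$ of the trivial source ring. Boltje and Carman \cite{BC23} showed that this group is the product of the group $(B(S)^G)^\times$ of $G$-stable units of the Burnside ring of $S$ with a group of \textit{coherent} tuples of linear characters. The resulting map
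\[\Lambda:\calE_k(G)\to O(T(kG))\]
is the \textit{Lefschetz homomorphism}.

The closest earlier work is that of Mazza and Miller \cite{MM25}. They prove that $\Lambda$ is surjective over $\F_2$ when $S$ is dihedral or $N_G(S)$ controls fusion, and ask whether it is surjective for all $G$. For $p$ odd, they prove surjectivity when $S$ is cyclic or $G$ is $p$-nilpotent, and state that it can fail in each $p$-rank greater than one, without giving a general criterion. They find the kernel when $p=2$ or $S$ is cyclic, and leave the remaining cases open. They also point to related computations of Bachmann \cite{Bac16} for Artin motives.

We settle these problems for all $G$, $p$ and $k$. For a $p$-subgroup $P$ of $G$, let $A_G(P)$ be the quotient of $N_G(P)$ by the subgroup generated by all elements that fix a nonzero vector of $P/\Phi(P)$. The following is proved in Section \ref{sec:main}.

\begin{theorem*}
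The image of $\Lambda$ is a direct factor of $O(T(kG))$, and
\begin{align*}
\im(\Lambda)&\cong (B(S)^G)^\times\times\prod_{P\text{ cyclic}}\Hom(A_G(P),k^\times),\\
\coker(\Lambda)&\cong\prod_{P\text{ noncyclic}}\Hom(A_G(P),k^\times),
\end{align*}
where $P$ runs through the $p$-subgroups of $G$ up to conjugacy. Thus $\Lambda$ is surjective if and only if $\Hom(A_G(P),k^\times)=1$ for every noncyclic $p$-subgroup $P$. In particular, $\Lambda$ is surjective over $\F_2$ for every finite group.
\end{theorem*}

The proof has three parts. In Section \ref{sec:units} we solve the coherence conditions of Boltje and Carman, splitting the group of coherent tuples into one factor for each class of $p$-subgroups. In Section \ref{sec:p2}, a transfer argument realizes all of $(B(S)^G)^\times$. In Section \ref{sec:podd} we give a closed formula for the local homology of an endotrivial complex $C$ in terms of its homology and its \textit{h-marks} $h_C$. The formula also yields the kernel, and answers both questions at the end of \cite{MM25} affirmatively.

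\begin{theorem*}
An endotrivial complex $C$ lies in $\ker(\Lambda)$ if and only if its homology is the trivial module, $h_C$ is even-valued, and
\[h_C(Z)\equiv h_C(Z^p)\pmod{2\,|N_G(Z)/C_G(Z)|_{p'}}\]
for every nontrivial cyclic $p$-subgroup $Z$ of $G$.
\end{theorem*}

Our criterion confirms that surjectivity can fail in each $p$-rank greater than one. However, it shows that $\Lambda$ is surjective for the particular group used in \cite[Proposition 5.9]{MM25}. We explain the discrepancy in Remark \ref{rmk:wreath}.

Mazza and Miller note that no $p$-permutation equivalence was known that fails to lift to a splendid Rickard equivalence, and suggest looking for one by means of $\Lambda$. Non-surjectivity of $\Lambda$ does not give one immediately, because a splendid Rickard autoequivalence need not come from an endotrivial complex. In Section \ref{sec:lifting} we find a local obstruction that applies to all splendid Rickard complexes. It gives what are, to our knowledge, the first examples.

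\begin{theorem*}
Let $p$ be odd and $G=\F_p^3\rtimes\{\pm1\}$, or let $p=2$, $\F_4\subseteq k$ and $G=\F_4^2\rtimes\F_4^\times$. Then the block algebra $kG$ has a $p$-permutation autoequivalence which is not the Euler characteristic of any splendid Rickard equivalence.
\end{theorem*}

We do not address whether two $p$-permutation equivalent blocks must be splendidly Rickard equivalent.

\section{Background on endotrivial complexes}

All modules are finitely generated, and we regard $\F_p$ as a subfield of $k$. We write $s_p(G)$ for the set of $p$-subgroups of $G$ and $c_p(G)$ for the set of nontrivial cyclic ones. We write $[s_p(G)]\supseteq[c_p(G)]$ for sets of representatives of their conjugacy classes. For $Z\in c_p(G)$, the subgroup of index $p$ in $Z$ is $Z^p$. The trivial group counts as cyclic. A homomorphism to $k^\times$ is trivial on $p$-elements, so we identify $\Hom(N_G(P)/P,k^\times)$ with $\Hom(N_G(P),k^\times)$.

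The Brauer construction $M\mapsto M(P)$ is an additive functor from $p$-permutation $kG$-modules to $p$-permutation $k[N_G(P)/P]$-modules. We use the following standard properties, for which see \cite[Chapter 5]{L18}. It commutes with restriction, scalar extension, tensor products and duals. For a $G$-set $\Omega$ we have $(k\Omega)(P)\cong k[\Omega^P]$. For $K\trianglelefteq P$ there is a natural isomorphism $M(K)(P/K)\cong M(P)$ of modules for $N_G(K)\cap N_G(P)$.

\begin{definition}
A bounded chain complex $C$ of $p$-permutation $kG$-modules is \textit{endotrivial} when $C\otimes_kC^*$ is homotopy equivalent to $k[0]$. The homotopy classes of such complexes form the group $\calE_k(G)$ under $\otimes_k$.
\end{definition}

\begin{theorem}[{\cite[Section 3]{M24}}]\label{thm:local}
A bounded complex $C$ of $p$-permutation $kG$-modules is endotrivial if and only if the total homology of $C(P)$ is one-dimensional for every $P\in s_p(G)$.
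\end{theorem}

For $C$ endotrivial, let $h_C(P)$ be the degree in which $C(P)$ has homology, and let $\calH_C(P)\in\Hom(N_G(P),k^\times)$ be the character of that homology. Put $\calH(C):=(\calH_C(P))_{P\in s_p(G)}$. By the K\"unneth formula, $h:C\mapsto h_C$ and $\calH$ are group homomorphisms on $\calE_k(G)$.

\subsection{Borel-Smith functions and the classification}

\begin{definition}\label{def:bs}
The group $CF_b(G,p)$ of \textit{Borel-Smith functions} consists of the conjugation-invariant functions $f:s_p(G)\to\Z$ such that, for all $p$-subgroups $R\trianglelefteq T$:
\begin{enumerate}
\item if $p$ is odd and $|T/R|=p$, then $f(R)\equiv f(T)\pmod 2$;
\item if $T/R$ is cyclic of order $4$, respectively quaternion of order $8$, and $K/R$ is its subgroup of order $2$, then $f(R)-f(K)$ is divisible by $2$, respectively by $4$;
\item if $T/R\cong C_p\times C_p$ and $M_0,\dots,M_p$ are the subgroups strictly between $R$ and $T$, then $f(R)+pf(T)=\sum_if(M_i)$.
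\end{enumerate}
\end{definition}

For $p$ odd, all values of a Borel-Smith function have the same parity. For any $p$ and any real representation $V$ of $G$, the function $P\mapsto\dim V^P$ is a Borel-Smith function \cite[Section III.5]{tD87}.

\begin{theorem}[{\cite{M25}}]\label{thm:classification}
The maps $\omega\mapsto k_\omega[0]$ and $h$ form an exact sequence
\[0\to\Hom(G,k^\times)\to\calE_k(G)\to CF_b(G,p)\to0.\]
\end{theorem}

We will need to recover a Borel-Smith function from its values on cyclic subgroups. The next formula appears in work of Huang \cite[Lemma 3.6]{H26}. We include the short argument.

\begin{lemma}\label{lem:artin}
Let $g$ be an integer-valued function on the cyclic $p$-subgroups of $G$. Put $w_g(1):=g(1)$, and $w_g(Z):=|Z|g(Z)-|Z^p|g(Z^p)$ for $Z\in c_p(G)$. Then
\[\tilde g(P):=\frac1{|P|}\sum_{Z\leq P\text{ cyclic}}w_g(Z)\]
is the unique function $s_p(G)\to\Q$ that extends $g$ and satisfies Definition \ref{def:bs}(c).
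\end{lemma}
\begin{proof}
For cyclic $P$ the sum telescopes, so $\tilde g$ extends $g$. In the situation of (c), a cyclic subgroup of $T$ lies in all $p+1$ subgroups $M_i$ if it lies in $R$, and in exactly one otherwise. Hence $\sum_i|M_i|\tilde g(M_i)=|T|\tilde g(T)+p|R|\tilde g(R)$, and division by $p|R|$ gives (c). Uniqueness follows by induction on $|P|$, as every noncyclic $p$-group has a quotient $C_p\times C_p$.
\end{proof}

\section{The structure of the orthogonal unit group}\label{sec:units}

\begin{definition}
The \textit{trivial source ring} $T(kG)$ is the split Grothendieck ring of $p$-permutation $kG$-modules, and $O(T(kG))$ is its group of units $u$ with $u\inv=u^*$. For a bounded complex $C$ of $p$-permutation modules we set $\Lambda(C):=\sum_i(-1)^i[C_i]$.

We write $(B(S)^G)^\times$ for the group of units of the Burnside ring $B(S)$ whose marks agree on $G$-conjugate subgroups. Through their marks, we view these units as conjugation-invariant functions $s_p(G)\to\{\pm1\}$.

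A tuple $\varphi=(\varphi_P)_{P\in s_p(G)}$ with $\varphi_P\in\Hom(N_G(P),k^\times)$ is \textit{coherent} if it is invariant under $G$-conjugation and
\[\varphi_P(x)=\varphi_{P\langle x_p\rangle}(x)\qquad\text{for all }P\in s_p(G),\ x\in N_G(P),\]
where $x_p$ is the $p$-part of $x$. The coherent tuples form a group $\calC_k(G)$.
\end{definition}

\begin{theorem}[{\cite[Theorem C]{BC23}, see also \cite[Section 3]{MM25}}]\label{thm:bc}
For $u\in O(T(kG))$ and $P\in s_p(G)$, the image of $u(P)$ in the Grothendieck group of all $k[N_G(P)/P]$-modules, taken with respect to short exact sequences, has the form $\epsilon(P)[k_{\varphi_P}]$ with $\epsilon(P)=\pm1$. The map $u\mapsto(\epsilon,\varphi)$ is an isomorphism
\[O(T(kG))\cong(B(S)^G)^\times\times\calC_k(G).\]
\end{theorem}

We treat this isomorphism as an identification. A complex and its homology have the same class in the Grothendieck group, so
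\begin{equation}\label{eq:lambda}
\Lambda(C)=\big((-1)^{h_C},\calH(C)\big)\qquad\text{for }C\in\calE_k(G).
\end{equation}

\subsection{Solving the coherence conditions}

\begin{definition}
For $P\in s_p(G)$, set
\[N_G^\circ(P):=\langle x\in N_G(P)\mid[P,x]\neq P\rangle,\qquad A_G(P):=N_G(P)/N_G^\circ(P).\]
We regard characters of $A_G(P)$ as characters of $N_G(P)$.
\end{definition}

\begin{remark}\label{rmk:A}
The image of $[P,x]$ in the $\F_p$-space $P/\Phi(P)$ is the image of the operator $x-1$. So $[P,x]\neq P$ precisely when $x$ fixes a nonzero vector, and the definition agrees with the one in the introduction.

We have $A_G(1)=G$. If $P\neq1$, then $N_G^\circ(P)$ contains $C_G(P)$ and all $p$-elements of $N_G(P)$. In that case $A_G(P)$ is a $p'$-quotient of $\Aut_G(P)=N_G(P)/C_G(P)$, and it depends only on the fusion system of $G$.

For $Z\in c_p(G)$, let $\theta_Z:N_G(Z)\to\F_p^\times$ describe the action on $Z/Z^p$. Then $N_G^\circ(Z)=\ker(\theta_Z)$. The kernel of $\Aut(Z)\to\Aut(Z/Z^p)$ is a $p$-group, so $\Hom(A_G(Z),k^\times)=\langle\theta_Z\rangle$ is cyclic of order
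\[e_Z:=|N_G(Z)/C_G(Z)|_{p'},\]
a divisor of $p-1$.
\end{remark}

\begin{lemma}\label{lem:minimal}
Let $\varphi\in\calC_k(G)$ and $P\in s_p(G)$. If $\varphi_M=1$ for all $M<P$, then $\varphi_P\in\Hom(A_G(P),k^\times)$.
\end{lemma}
\begin{proof}
Let $x\in N_G(P)$ satisfy $[P,x]\neq P$, and let $s$ be the $p'$-part of $x$. Choose a maximal subgroup $M$ of $P$ containing $[P,x]$. It is normalized by $P$ and by $x$, and it contains $[P,s]$. Coprime action gives $P=[P,s]C_P(s)$ \cite[Theorem 5.3.5]{Gor68}, so there is some $c\in C_P(s)\setminus M$. The element $cs$ normalizes $M$, its $p$-part is $c$, and $M\langle c\rangle=P$. Therefore $\varphi_P(x)=\varphi_P(s)=\varphi_P(cs)=\varphi_M(cs)=1$.
\end{proof}

Conversely, every character of $A_G(P)$ occurs in this way. To see this we use a form of the classical transfer.

\begin{construction}\label{con:tau}
Let $Q\in s_p(G)$ and $\psi\in\Hom(A_G(Q),k^\times)$. For a conjugate $R={}^gQ$, put $\psi_R:={}^g\psi\in\Hom(A_G(R),k^\times)$; this does not depend on $g$. The module $\Ind_{N_G(Q)}^Gk_\psi$ has a basis $(v_R)$ indexed by the conjugates of $Q$, such that $gv_R\in k^\times v_{{}^gR}$ for $g\in G$, and $xv_R=\psi_R(x)v_R$ for $x\in N_G(R)$.

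In the symmetric algebra of this module, consider for $P\in s_p(G)$ the monomial
\[\mu_P:=\prod_{R\leq P}v_R,\]
where an empty product is $1$. Then $g\mu_P\in k^\times\mu_{{}^gP}$. So $N_G(P)$ acts on the line $k\mu_P$ by a character $\tau_Q(\psi)_P$, and these characters form a $G$-invariant tuple $\tau_Q(\psi)$.

Let $x\in N_G(P)$, and let $m_R$ be the length of the $\langle x\rangle$-orbit of $R$. The part of $\mu_P$ indexed by this orbit is a scalar multiple of $v_R(xv_R)\cdots(x^{m_R-1}v_R)$. Hence
\begin{equation}\label{eq:tau}
\tau_Q(\psi)_P(x)=\prod_R\psi_R(x^{m_R}),
\end{equation}
with $R$ running through representatives of the $\langle x\rangle$-orbits of conjugates of $Q$ contained in $P$. In particular, $\tau_Q$ is multiplicative in $\psi$, we have $\tau_Q(\psi)_Q=\psi$, and $\tau_Q(\psi)_P=1$ unless $P$ contains a conjugate of $Q$. For $Q=1$ we obtain $\tau_1(\psi)=(\psi|_{N_G(P)})_P$.
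\end{construction}

\begin{lemma}
The tuple $\tau_Q(\psi)$ is coherent.
\end{lemma}
\begin{proof}
Let $x\in N_G(P)$ and $P':=P\langle x_p\rangle$. Then $x$ normalizes $P'$ and acts trivially on $P'/P$. By \eqref{eq:tau}, the values of $\tau_Q(\psi)_{P'}$ and $\tau_Q(\psi)_P$ at $x$ differ by factors $\psi_R(x^{m_R})$ with $R\leq P'$ and $R\not\leq P$. For such $R$ we have $[R,x^{m_R}]\leq R\cap P<R$. Thus $x^{m_R}\in N_G^\circ(R)$, and the factor is $1$.
\end{proof}

\begin{theorem}\label{thm:tuples}
The maps $\tau_Q$ induce an isomorphism
\[\tau:\prod_{Q\in[s_p(G)]}\Hom(A_G(Q),k^\times)\xrightarrow{\ \sim\ }\calC_k(G).\]
Write $\calC_k(G)=\calC_k^{\cyc}(G)\times\calC_k^{\nc}(G)$, collecting the factors with $Q$ cyclic and $Q$ noncyclic respectively. Then $\calC_k^{\nc}(G)$ consists of the coherent tuples that are trivial at all cyclic $p$-subgroups.
\end{theorem}
\begin{proof}
List $[s_p(G)]$ as $Q_1,\dots,Q_r$ by nondecreasing order. By Construction \ref{con:tau}, if $i$ is the least index at which $\psi=(\psi_1,\dots,\psi_r)$ is nontrivial, then $\tau(\psi)_{Q_i}=\psi_i\neq1$. So $\tau$ is injective.

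Suppose $\varphi\in\calC_k(G)$ is trivial at $Q_1,\dots,Q_{i-1}$. By Lemma \ref{lem:minimal} we may form $\varphi\cdot\tau_{Q_i}(\varphi_{Q_i})\inv$, and this coherent tuple is trivial at $Q_1,\dots,Q_i$. After $r$ such steps any coherent tuple becomes trivial, so $\tau$ is surjective.

Elements of $\calC_k^{\nc}(G)$ are trivial at cyclic subgroups, because these contain no noncyclic subgroup. By the first paragraph, a nontrivial element of $\calC_k^{\cyc}(G)$ is nontrivial at some cyclic subgroup. This proves the last assertion.
\end{proof}

\section{The image of the Lefschetz homomorphism: the case of $p=2$}\label{sec:p2}

Let $p=2$. Here the main task is to realize the factor $(B(S)^G)^\times$. We start from the theorem of Tornehave, which Yal\c{c}{\i}n reproved algebraically.

\begin{theorem}[{\cite{Tor84}, \cite[Corollary 1.2]{Y05}}]\label{thm:tornehave}
The mark functions of the units of $B(S)$ are exactly the functions $P\mapsto(-1)^{\dim V^P}$, where $V$ is a real representation of the $2$-group $S$.
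\end{theorem}

The dimension function of $V$ need not be $G$-stable, even when its parity is. In \cite[Theorem 4.5]{MM25} this is repaired by summing over $N_G(S)/S$, which requires control of fusion. We induce $V$ to $G$ instead. This may change the unit, but it does so injectively. The argument is a concrete form of the principle that taking stable elements is exact after localizing at $p$, which Reeh and Yal\c{c}{\i}n \cite{RY18} applied to dimension functions.

\begin{prop}\label{prop:real}
Every element of $(B(S)^G)^\times$ has the form $P\mapsto(-1)^{\dim V^P}$ for a real representation $V$ of $G$.
\end{prop}
\begin{proof}
Let $F$ be the finite $\F_2$-space of conjugation-invariant functions $s_2(G)\to\F_2$. Let $U\subseteq F$ consist of those $a$ with $(-1)^a\in(B(S)^G)^\times$. Let $I\subseteq F$ consist of the functions $P\mapsto\dim V^P\bmod2$, for real representations $V$ of $G$. Restricting to $S$ shows that $I\subseteq U$.

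Define a linear map $\rho:F\to F$ by
\[(\rho a)(P):=\sum_{g\in[P\backslash G/S]}a(P\cap{}^gS).\]
Suppose $a\neq0$, and let $P$ be minimal with $a(P)\neq0$. Only the terms with $P\leq{}^gS$ contribute to $(\rho a)(P)$. There are $|(G/S)^P|$ of them, and $|(G/S)^P|\equiv[G:S]\equiv1\pmod2$. Hence $(\rho a)(P)\neq0$, and $\rho$ is injective.

Now let $a\in U$. By Theorem \ref{thm:tornehave}, some real representation $V$ of $S$ satisfies $\dim V^Q\equiv a(Q)\pmod 2$ for all $Q\leq S$. The Mackey formula and the $G$-invariance of $a$ give
\[\dim(\Ind_S^GV)^P=\sum_{g\in[P\backslash G/S]}\dim V^{g\inv Pg\cap S}\equiv(\rho a)(P)\pmod2.\]
Thus $\rho(U)\subseteq I\subseteq U$. Since $\rho$ is injective and $U$ is finite, $I=U$.
\end{proof}

\begin{theorem}\label{thm:image2}
If $p=2$, then $\im(\Lambda)=(B(S)^G)^\times\times\calC_k^{\cyc}(G)$. Moreover, $\calH(C)=\tau_1(\calH_C(1))$ for all $C\in\calE_k(G)$.
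\end{theorem}
\begin{proof}
By Theorem \ref{thm:classification}, applied over $\F_2$ and over $k$, the elements of $\calE_k(G)$ are the complexes $C=k_\omega\otimes_{\F_2}C_0$ with $\omega\in\Hom(G,k^\times)$ and $C_0\in\calE_{\F_2}(G)$. As $\F_2^\times=1$, the tuple $\calH(C_0)$ is trivial. Hence $\Lambda(C)=((-1)^{h_{C_0}},\tau_1(\omega))$.

Here $h_{C_0}$ is an arbitrary Borel-Smith function, so $(-1)^{h_{C_0}}$ is an arbitrary element of $(B(S)^G)^\times$ by Proposition \ref{prop:real}. Finally, $e_Z=1$ for all $Z\in c_2(G)$, so $\calC_k^{\cyc}(G)=\im(\tau_1)$.
\end{proof}

\section{The image of the Lefschetz homomorphism: the case of $p$ odd}\label{sec:podd}

Let $p$ be odd. Then $(B(S)^G)^\times=\{\pm1\}$, see \cite[Section 5]{MM25}, and the problem is to compute $\calH(C)$. We first treat a single chief factor.

\subsection{Irreducible actions on elementary abelian groups}

Let $H=V\rtimes\langle s\rangle$, where $V\neq1$ is an elementary abelian $p$-group and $s$ is a $p'$-element acting irreducibly, but not necessarily faithfully, on $V$. Let $\alpha\in\End_{\F_p}(V)$ be conjugation by $s$. By Schur's lemma, $\F_p[\alpha]$ is a field.

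The proof below uses equivariant versions of the three-term endotrivial complexes attached to subgroups of index $p$ in \cite{BG25, M24}.

\begin{lemma}\label{lem:irreducible}
Let $C\in\calE_k(H)$ and $n:=(h_C(V)-h_C(1))/2$. Then $\alpha^n\in\F_p^\times$ and
\[\calH_C(V)(s)=\alpha^n\,\calH_C(1)(s).\]
\end{lemma}
\begin{proof}
The complexes satisfying the conclusion form a subgroup of $\calE_k(H)$, which contains $k[1]$ and every $k_\omega[0]$. We construct further elements of this subgroup, and then show that together they generate $\calE_k(H)$.

Let $m\geq1$ be minimal with $\lambda:=\alpha^m\in\F_p^\times$. If $\alpha^i$ stabilizes a hyperplane of $V$, then it has an eigenvalue $c\in\F_p$, so $\alpha^i-c$ is zero in the field $\F_p[\alpha]$. Thus every $\langle s\rangle$-orbit of hyperplanes has length $m$. Put $t:=s^m$ and $H_0:=V\langle t\rangle$. Let $\theta:H_0\to\F_p^\times$ be the character through which $H_0$ acts on $V$, so that $\theta(t)=\lambda$.

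Fix a hyperplane $M$. The algebra $k[V/M]$ is a permutation $kH_0$-module, on which $V$ acts by translation and $t$ acts by conjugation. If $J$ is its radical, then $t$ acts on the line $J/J^2$ by $\lambda$. Since $t$ is a $p'$-element, there is some $y\in J\setminus J^2$ with $t\cdot y=\lambda y$, and then $k[V/M]=k[y]/(y^p)$. Multiplication by $y$ and the augmentation give a complex of $p$-permutation $kH_0$-modules
\[E:=\big(k[V/M]\otimes_kk_\theta\xrightarrow{\ y\ }k[V/M]\to k\big)\]
in degrees $2,1,0$. Its homology is spanned by $z:=y^{p-1}\otimes1$ in degree $2$, and $t\cdot z=\lambda^pz=\lambda z$. For $U\leq V$, we have $E(U)=E$ if $U\leq M$, and $E(U)=k[0]$ otherwise.

Let $D_M$ be the complex tensor induced from $E$ to $H$, see \cite[Section 4.1]{Be91}. Its underlying complex is $E^{\otimes m}$, its restriction to $V$ is $\bigotimes_{i=0}^{m-1}{}^{s^i}E$, and
\[s\cdot(a_0\otimes\dots\otimes a_{m-1})=\pm\,(t\cdot a_{m-1})\otimes a_0\otimes\dots\otimes a_{m-2},\]
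with the Koszul sign. The terms of $D_M$ restrict to permutation $kV$-modules, so they are $p$-permutation modules. For $U\leq V$, the K\"unneth formula shows that $D_M(U)$ has one-dimensional homology, in degree
\[2\cdot\#\{0\leq i<m\mid U\leq{}^{s^i}M\}.\]
So $D_M$ is endotrivial by Theorem \ref{thm:local}. The complex $D_M(V)$ is the trivial module in degree $0$. The homology of $D_M$ is spanned by $z^{\otimes m}$ in degree $2m$, and $s$ multiplies this class by $\lambda$; there is no sign because $z$ has even degree. Thus $D_M$ satisfies the conclusion, with $n=-m$.

The function $h_{D_M}$ takes the value $2$ on the orbit of $M$. It vanishes on all other hyperplanes and on $V$. All values of $h_C$ have the same parity, so after tensoring $C$ with powers of $k[1]$ and of the $D_M$, we may assume that $h_C$ vanishes on $V$ and on all hyperplanes. Definition \ref{def:bs}(c) and induction on the index in $V$ now give $h_C=0$. By Theorem \ref{thm:classification}, $C\simeq k_\omega[0]$ for some $\omega$.
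\end{proof}

\subsection{A formula for the local homology}

We return to an arbitrary finite group $G$.

\begin{notation}
For $C\in\calE_k(G)$ and $Z\in c_p(G)$, set $d_C(Z):=(h_C(Z)-h_C(Z^p))/2\in\Z$.
\end{notation}

\begin{theorem}\label{thm:formula}
Let $p$ be odd and $C\in\calE_k(G)$. Then
\[\calH(C)=\tau_1(\calH_C(1))\prod_{Z\in[c_p(G)]}\tau_Z(\theta_Z)^{d_C(Z)}.\]
That is, for $P\in s_p(G)$ and $x\in N_G(P)$,
\begin{equation}\label{eq:formula}
\calH_C(P)(x)=\calH_C(1)(x)\prod_Z\theta_Z(x^{m_Z})^{d_C(Z)},
\end{equation}
where $Z$ runs through representatives of the $\langle x\rangle$-orbits of nontrivial cyclic subgroups of $P$, and $m_Z$ is the length of the orbit of $Z$.
\end{theorem}
\begin{proof}
The two statements are equivalent by \eqref{eq:tau}. In particular, both sides of \eqref{eq:formula} are homomorphisms $N_G(P)\to k^\times$, so it is enough to compare them at a $p'$-element $x=s$. We use induction on $|P|$, the case $P=1$ being clear.

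Let $P\neq1$. Choose $K$ maximal among the proper $s$-invariant subgroups of $P$ that contain $\Phi(P)$. Then $s$ acts irreducibly on $V:=P/K$, say as $\alpha$. Put $n:=(h_C(P)-h_C(K))/2$. Applying Lemma \ref{lem:irreducible} to the restriction of $C(K)$ to $P\langle s\rangle/K$, we find that $\alpha^n\in\F_p^\times$ and
\[\calH_C(P)(s)=\alpha^n\,\calH_C(K)(s).\]
Let $\calZ$ be the set of cyclic subgroups of $P$ not contained in $K$, and let $[\calZ]$ be a set of representatives of its $\langle s\rangle$-orbits. By the inductive hypothesis for $K$, it remains to prove that
\begin{equation}\label{eq:step}
\alpha^n=\prod_{Z\in[\calZ]}\theta_Z(s^{m_Z})^{d_C(Z)}.
\end{equation}

For $Z\in\calZ$ we have $Z\cap K=Z^p$, so $Z/Z^p$ is identified with the line $ZK/K$ of $V$. The element $\alpha^{m_Z}-\theta_Z(s^{m_Z})$ of the field $\F_p[\alpha]$ annihilates this line. Therefore $\alpha^{m_Z}=\theta_Z(s^{m_Z})\in\F_p^\times$.

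The function $g(Q):=(h_C(Q)-h_C(K))/2$ on $s_p(G)$ is integer-valued and conjugation-invariant, and satisfies Definition \ref{def:bs}(c). By Lemma \ref{lem:artin},
\[|P|\,n=|P|g(P)-|K|g(K)=\sum_{Z\in\calZ}w_g(Z)=\sum_{Z\in[\calZ]}m_Zw_g(Z).\]
Modulo $p-1$, we have $|P|\equiv1$ and $w_g(Z)\equiv g(Z)-g(Z^p)=d_C(Z)$. Since $\alpha^n$ and all $\alpha^{m_Z}$ lie in $\F_p^\times$, it follows that
\[\alpha^n=(\alpha^n)^{|P|}=\prod_{Z\in[\calZ]}(\alpha^{m_Z})^{w_g(Z)}=\prod_{Z\in[\calZ]}\theta_Z(s^{m_Z})^{d_C(Z)}.\]
This is \eqref{eq:step}.
\end{proof}

\begin{theorem}\label{thm:imageodd}
If $p$ is odd, then $\im(\Lambda)=(B(S)^G)^\times\times\calC_k^{\cyc}(G)$.
\end{theorem}
\begin{proof}
The inclusion $\subseteq$ follows from \eqref{eq:lambda} and Theorem \ref{thm:formula}. For the converse, note that $\Lambda(k[1])=(-1,1)$ and $\Lambda(k_\omega[0])=(1,\tau_1(\omega))$. It remains to realize $(1,\tau_Y(\theta_Y))$ for each $Y\in[c_p(G)]$.

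For a cyclic $p$-subgroup $Z$, set $g(Z):=1$ if $Z$ contains a conjugate of $Y$, and $g(Z):=0$ otherwise. By Lemma \ref{lem:artin}, the conjugation-invariant function $f:=2|S|\tilde g$ takes even integer values and satisfies Definition \ref{def:bs}(c). So $f\in CF_b(G,p)$. By Theorem \ref{thm:classification}, there is some $C\in\calE_k(G)$ with $h_C=f$ and $\calH_C(1)=1$.

We have $d_C(Z)=|S|$ if $Z$ is conjugate to $Y$, and $d_C(Z)=0$ otherwise. Since $|S|\equiv1\pmod{p-1}$, Theorem \ref{thm:formula} gives $\Lambda(C)=(1,\tau_Y(\theta_Y))$.
\end{proof}

\section{The cokernel and kernel of the Lefschetz homomorphism}\label{sec:main}

The prime $p$ is again arbitrary.

\subsection{The cokernel}

\begin{theorem}\label{thm:main}
For every finite group $G$ and every field $k$ of characteristic $p$, we have $O(T(kG))=\im(\Lambda)\times\calC_k^{\nc}(G)$, and
\begin{align*}
\im(\Lambda)&\cong(B(S)^G)^\times\times\Hom(G,k^\times)\times\prod_{Z\in[c_p(G)]}\Z/e_Z\Z,\\
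\coker(\Lambda)&\cong\prod_{\substack{P\in[s_p(G)]\\P\text{ noncyclic}}}\Hom(A_G(P),k^\times).
\end{align*}
\end{theorem}
\begin{proof}
Theorems \ref{thm:image2} and \ref{thm:imageodd} give $\im(\Lambda)=(B(S)^G)^\times\times\calC_k^{\cyc}(G)$. Now apply Theorem \ref{thm:bc}, Theorem \ref{thm:tuples} and Remark \ref{rmk:A}.
\end{proof}

\begin{corollary}\label{cor:criterion}
The cokernel of $\Lambda$ depends only on $k$ and the fusion system of $G$. It is trivial if and only if $\Hom(A_G(P),k^\times)=1$ for every noncyclic $p$-subgroup $P$. In particular, $\Lambda:\calE_{\F_2}(G)\to O(T(\F_2G))$ is surjective for every finite group $G$. \qed
\end{corollary}

The surjectivity results of \cite{MM25} for $p$ odd are also special cases. If $S$ is cyclic, the product is empty. If $G$ is $p$-nilpotent, each $\Aut_G(P)$ is a $p$-group, so $A_G(P)=1$ for $P\neq1$.

\begin{example}\label{ex:scalars}
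Let $q$ be a power of $p$, and let $G=\F_q^n\rtimes E$ with $E\leq\F_q^\times$ acting by scalars. Let $P\neq1$ be a subgroup of $\F_q^n$. If $1\neq\lambda\in N_E(P)$, then $[P,\lambda]=(\lambda-1)P=P$. Hence $A_G(P)\cong N_E(P)$.

For $q=p$ we get $\coker(\Lambda)\cong E^r$, where $r$ is the number of subspaces of $\F_p^n$ of dimension at least $2$. So for $p$ odd and $n\geq2$, the map $\Lambda$ is not surjective for $\F_p^n\rtimes\{\pm1\}$, over any $k$. For $p=2$ and $G=\F_4\rtimes\F_4^\times\cong A_4$, the cokernel has order $3$ if $\F_4\subseteq k$, and is trivial otherwise.
\end{example}

\begin{remark}\label{rmk:wreath}
Let $p$ be odd and $G=(C_p\rtimes C_{p-1})\wr C_2$. Write $S=\langle a\rangle\times\langle b\rangle$, and let $\sigma$ be the involution exchanging the two factors, with ${}^\sigma a=b$. The only noncyclic $p$-subgroup is $S$, and $\Aut_G(S)$ is the group of monomial matrices in $\GL_2(p)$. This group is generated by $\sigma$ and the matrices $\operatorname{diag}(\lambda,1)$, each of which fixes a nonzero vector. So $A_G(S)=1$, and $\Lambda$ is surjective.

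The proof of \cite[Proposition 5.9]{MM25} reaches the opposite conclusion for this group. It uses a tuple $\chi$ with $\chi_S(\sigma)=-1$ and $\chi_P=1$ for all $P<S$, but this tuple is not coherent. Indeed, $x=ab\sigma$ normalizes $P=\langle ab\inv\rangle$ and has $p$-part $ab$, so coherence would force $\chi_S(\sigma)=\chi_S(x)=\chi_P(x)=1$. The statement of that proposition remains true, by Example \ref{ex:scalars}.
\end{remark}

\subsection{The kernel}

In the next theorem, the case $p=2$, the case of cyclic $S$, and the necessity of the conditions are due to Mazza and Miller \cite[Theorems 6.1 and 6.2]{MM25}. Sufficiency for $p$ odd is the converse that they leave open. Congruences of this kind also occur in the oriented Artin condition of Gelvin and Yal\c{c}{\i}n \cite[Definition 9.6]{GY20}, which is studied further in \cite{M25}.

\begin{theorem}\label{thm:kernel}
A complex $C\in\calE_k(G)$ lies in $\ker(\Lambda)$ if and only if $\calH_C(1)=1$, the function $h_C$ is even-valued, and
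\[h_C(Z)\equiv h_C(Z^p)\pmod{2e_Z}\qquad\text{for all }Z\in c_p(G).\]
Thus $h$ identifies $\ker(\Lambda)$ with the group of even-valued Borel-Smith functions satisfying these congruences.
\end{theorem}
\begin{proof}
By \eqref{eq:lambda}, $C\in\ker(\Lambda)$ if and only if $h_C$ is even-valued and $\calH(C)=1$. For $p=2$, we have $e_Z=1$, and Theorem \ref{thm:image2} gives the claim. For $p$ odd, Theorems \ref{thm:tuples} and \ref{thm:formula} show that $\calH(C)=1$ if and only if $\calH_C(1)=1$ and $\theta_Z^{d_C(Z)}=1$ for all $Z$. The latter condition says that $e_Z$ divides $d_C(Z)$. The last statement follows from Theorem \ref{thm:classification}.
\end{proof}

We can also answer the final question of \cite{MM25}.

\begin{corollary}
If $C\in\calE_k(G)$ satisfies $\calH_C(P)=1$ for all cyclic $p$-subgroups $P$, then $\calH_C(P)=1$ for all $p$-subgroups $P$.
\end{corollary}
\begin{proof}
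By Theorems \ref{thm:tuples}, \ref{thm:image2} and \ref{thm:imageodd}, $\calH(C)\in\calC_k^{\nc}(G)\cap\calC_k^{\cyc}(G)=1$.
\end{proof}

\section{Lifting $p$-permutation equivalences}\label{sec:lifting}

We view $(kG,kG)$-bimodules as $k[G\times G]$-modules by $(g,h)m=gmh\inv$. We write $M^\vee$ for the $k$-dual bimodule, and $M^*$ for the dual $k[G\times G]$-module.

\begin{definition}[{\cite{BP20}}]
Consider the $p$-permutation $k[G\times G]$-modules whose indecomposable summands have twisted diagonal vertices, or equivalently, which are projective on both sides. A \textit{splendid Rickard autoequivalence} of $kG$ is a bounded complex $X$ of such modules for which $X\otimes_{kG}X^\vee$ and $X^\vee\otimes_{kG}X$ are homotopy equivalent to $kG[0]$. A \textit{$p$-permutation autoequivalence} of $kG$ is an integral combination $\gamma\in T(k[G\times G])$ of such modules with $\gamma\otimes_{kG}\gamma^\vee=[kG]=\gamma^\vee\otimes_{kG}\gamma$. We say that $\gamma$ \textit{lifts} if $\gamma=\Lambda(X)$ for some splendid Rickard autoequivalence $X$.
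\end{definition}

Induction from the diagonal subgroup $\Delta G$ takes $\otimes_k$ to $\otimes_{kG}$ and respects duals. So every $u\in O(T(kG))$ gives a $p$-permutation autoequivalence
\[\gamma_u:=\Ind_{\Delta G}^{G\times G}u,\]
and $\gamma_u$ lifts if $u\in\im(\Lambda)$; see \cite{BC23, M24}. We will prove a local converse.

The following lemma is a variant of the known formulas for the Brauer construction of a tensor product of bimodules \cite{Ri96, BP20}.

\begin{notation}
For a $k[G\times G]$-module $M$, let $\overline M:=M\otimes_{kG}k$ be the $kG$-module of $(1\times G)$-coinvariants. For $P\in s_p(G)$ and a homomorphism $\phi:P\to G$, put $\Delta_\phi:=\{(x,\phi(x))\mid x\in P\}$ and $L_\phi:=1\times C_G(\phi(P))$. A group as a subscript denotes coinvariants.
\end{notation}

\begin{lemma}\label{lem:coinvariants}
Let $M$ be a $p$-permutation $k[G\times G]$-module that is projective over $1\times G$, and let $P\in s_p(G)$. Then $\overline M$ is a $p$-permutation module, and each $M(\Delta_\phi)$ is a projective $kL_\phi$-module. There is an isomorphism of vector spaces, natural in $M$,
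\[\bigoplus_\phi M(\Delta_\phi)_{L_\phi}\cong\overline M(P),\]
where $\phi$ runs through representatives of the $G$-conjugacy classes of homomorphisms $P\to G$.
\end{lemma}
\begin{proof}
Coinvariants take permutation modules to permutation modules, which gives the first claim. The projection $M\to\overline M$ is equivariant along $\Delta_\phi\cong P$. It therefore induces a map $M(\Delta_\phi)\to\overline M(P)$, which factors through the $L_\phi$-coinvariants. This defines the required map, naturally for all $k[P\times G]$-modules.

Since $M$ is projective over $1\times G$, the vertices of the indecomposable summands of its restriction to $P\times G$ meet $1\times G$ trivially. So this restriction is a direct summand of $k\Omega$, for a $(P\times G)$-set $\Omega$ on which $1\times G$ acts freely. We may thus assume that $M=k\Omega$. Then $L_\phi$ acts freely on $\Omega^{\Delta_\phi}$, which proves projectivity, and our map is the linearization of
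\[\coprod_\phi\Omega^{\Delta_\phi}/L_\phi\to\big(\Omega/(1\times G)\big)^P.\]

Suppose the orbit of $\omega\in\Omega$ is fixed by $P$. By freeness, there is a unique map $\phi_\omega:P\to G$ with $(x,\phi_\omega(x))\omega=\omega$ for all $x\in P$, and it is a homomorphism. Replacing $\omega$ with $(1,g)\omega$ conjugates $\phi_\omega$ by $g$. So exactly one of the chosen representatives $\phi$ occurs on this orbit, and the points at which it occurs form a single $L_\phi$-orbit. Hence the map is bijective.
\end{proof}

\begin{theorem}\label{thm:obstruction}
Let $u\in O(T(kG))$, and suppose that $\gamma_u$ lifts. Let $W$ be a $p$-subgroup of $G$ such that $C_G(W)$ is $p$-nilpotent. Then $u(W)$ is the Euler characteristic of an endotrivial complex of $k[N_G(W)/W]$-modules.
\end{theorem}
\begin{proof}
Let $X$ be a splendid Rickard autoequivalence with $\Lambda(X)=\gamma_u$. For every $kG$-module $N$ we have $\overline{\Ind_{\Delta G}^{G\times G}N}\cong N$. Hence $\Lambda(\overline X)=u$ and $\Lambda(\overline X(W))=u(W)$. We show that $\overline X(W)$ is endotrivial. By Theorem \ref{thm:local}, it suffices to show that $\overline X(P)$ has one-dimensional total homology for every $p$-subgroup $P\geq W$.

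Fix such a $P$. The group $L:=C_G(P)\leq C_G(W)$ is $p$-nilpotent. Take the inclusion $\iota:P\to G$ as one of the representatives in Lemma \ref{lem:coinvariants}, and identify $L_\iota$ with $L$. Each $X_\phi:=X(\Delta_\phi)$ is a bounded complex of projective $kL_\phi$-modules.

Let $Y:=X\otimes_kX^*$, with the diagonal action of $G\times G$. Then $\overline Y$ is $X\otimes_{kG}X^\vee$ with $G$ acting by conjugation, so $\overline Y(P)\simeq kL[0]$. On the other hand, $Y(\Delta_\phi)\cong X_\phi\otimes_kX_\phi^*$. On projective modules the norm map identifies coinvariants with invariants, so $Y(\Delta_\phi)_{L_\phi}$ is the endomorphism complex $\End^\bullet_{kL_\phi}(X_\phi)$. Lemma \ref{lem:coinvariants} now gives
\begin{equation}\label{eq:ends}
\bigoplus_\phi\End^\bullet_{kL_\phi}(X_\phi)\simeq kL[0]
\end{equation}
as complexes of vector spaces. In particular, every summand has homology only in degree $0$.

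Let $N$ be a $p$-permutation $kG$-module. The group $\Delta_\iota$ permutes the summands of $\Ind_{\Delta G}^{G\times G}N=\bigoplus_{g\in G}(1,g)\otimes N$ by conjugating $g$. So the Brauer construction of this module at $\Delta_\iota$ is $\bigoplus_{g\in L}(1,g)\otimes N(P)$, a free $kL$-module of rank $\dim_kN(P)$. As $\dim_ku(P)=\pm1$, we obtain
\begin{equation}\label{eq:class}
\sum_i(-1)^i[(X_\iota)_i]=\pm[kL]
\end{equation}
in the Grothendieck group of projective $kL$-modules. It follows that $\End^\bullet_{kL}(X_\iota)$ has Euler characteristic $\dim_k\End_{kL}(kL)=|L|$, so it accounts for all the homology in \eqref{eq:ends}. For $\phi\neq\iota$, the identity of $X_\phi$ is therefore null-homotopic. Applying Lemma \ref{lem:coinvariants} to $X$, we conclude that $\overline X(P)\simeq(X_\iota)_L$.

We finish with the standard argument for tilting complexes over a local algebra, compare \cite{RZ03}. Let $e\in kL$ be the central idempotent that averages over $O_{p'}(L)$. The algebra $R:=ekL\cong k[L/O_{p'}(L)]$ is local, since $L$ is $p$-nilpotent. The direct summand $eX_\iota$ of $X_\iota$ is homotopy equivalent to a bounded complex $F$ of free $R$-modules whose differentials have image in the radical. By \eqref{eq:class}, the alternating sum of the ranks of the terms of $F$ is $\pm1$.

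Let $a\leq b$ be the lowest and highest degrees in which $F$ is nonzero. Every homomorphism $F_b\to F_a$ is a cycle of degree $a-b$ in $\End^\bullet_R(F)$, while every boundary of that degree has image in the radical of $F_a$. So $\End^\bullet_R(F)$ has nonzero homology in degree $a-b$, and \eqref{eq:ends} forces $a=b$. Hence $F\cong R[a]$, and
\[\overline X(P)\simeq(X_\iota)_L=(eX_\iota)_L\simeq k[a].\qedhere\]
\end{proof}

\begin{corollary}\label{cor:inflation}
Let $W$ be a normal $p$-subgroup of $G$ such that $C_G(W)$ is $p$-nilpotent. Let $v\in O(T(k[G/W]))$ and $u:=\Inf_{G/W}^Gv$. Then $\gamma_u$ lifts if and only if $v\in\Lambda(\calE_k(G/W))$.
\end{corollary}
\begin{proof}
If $v=\Lambda(C)$, then $u=\Lambda(\Inf_{G/W}^GC)$, so $\gamma_u$ lifts. The converse follows from Theorem \ref{thm:obstruction}, because $u(W)=v$.
\end{proof}

\begin{theorem}
Let $p$ be odd and $G=\F_p^3\rtimes\{\pm1\}$, or let $p=2$, $\F_4\subseteq k$ and $G=\F_4^2\rtimes\F_4^\times$. Then $kG$ is a block with elementary abelian defect group, and it has a $p$-permutation autoequivalence that does not lift.
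\end{theorem}
\begin{proof}
The Sylow subgroup $S$ is normal, elementary abelian and self-centralizing, so $kG$ is a single block with defect group $S$. Let $W\leq S$ be a line over $\F_p$ in the first case, and a line over $\F_4$ in the second. Then $W\trianglelefteq G$ and $C_G(W)=S$. The quotient $G/W$ is $\F_p^2\rtimes\{\pm1\}$ or $A_4$ respectively. By Example \ref{ex:scalars}, some $v\in O(T(k[G/W]))$ lies outside the image of $\Lambda$. Now apply Corollary \ref{cor:inflation}.
\end{proof}

\begin{remark}
Explicitly, one may take $v=(1,\varphi)$, where $\varphi$ is a nontrivial linear character of $G/W$ at the Sylow subgroup $S/W$, and is trivial at every other $p$-subgroup. The same examples work over a complete discrete valuation ring with residue field $k$. Indeed, $p$-permutation modules lift uniquely to such a ring, and a splendid Rickard complex over it reduces to one over $k$.
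\end{remark}

\end{document}
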